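\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mI}{\mathcal I}
\newcommand{\mH}{\mathscr H}
\newcommand{\Nm}{N_{\max}}
\newcommand{\orb}{\mathcal O^+_\Lambda}
\newcommand{\ud}{\underline D}
\newcommand{\od}{\overline D}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\dimBe}{\dim_{\mathrm{Be}}}
\newcommand{\dimDH}{\dim_{\mathrm{DH}}}
\newcommand{\dimLH}{\dim_{\mathrm{LH}}}
\newcommand{\dimDP}{\dim_{\mathrm{DP}}}
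\newcommand{\dimA}{\dim_{\mathrm A}}

\title[Discrete Bedford--McMullen carpets]{A short proof of the dimension formulae\\ for discrete Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miao and Xu computed seven large-scale dimensions of the forward orbits in $\Z^2$ of the maps $(x,y)\mapsto(mx+i,ny+j)$, where $(i,j)$ runs through a prescribed digit set. We give a short, self-contained proof of all seven formulae, for every digit set and starting point, treating $m=n$ and $m>n$ together. One covering lemma handles all windows, and a divisibility argument places an entire product block of the orbit in one dyadic annulus. The two Hausdorff dimensions are read off from one product measure, with the covering scale of each point chosen at the minimum of a partial sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

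Fix integers $m\ge n\ge2$ and a nonempty set $\La\subseteq\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$. The points of the unit square whose base-$m$ and base-$n$ digits pair up to elements of $\La$ form a Bedford--McMullen carpet. Its Hausdorff and box dimensions were found by Bedford~\cite{Bedford} and McMullen~\cite{McMullen}, and Peres~\cite{Peres} later shortened the proof of the Hausdorff formula. Mackay~\cite{Mackay} obtained the Assouad dimension, and Fraser and Yu~\cite{FY} the Assouad spectrum.

This paper concerns the lattice version of the carpet, an instance of the reverse iterated function systems of Strichartz~\cite{Strichartz}. Put
\[
f_{(i,j)}(x,y)=(mx+i,ny+j),\qquad (i,j)\in\La .
\]
For $z\in\Z^2$, let $\La_L(z)$ be the set of images of $z$ under compositions of $L$ of these maps, with $\La_0(z)=\{z\}$. The \emph{forward orbit} of $z$ is $\orb(z)=\bigcup_{L\ge1}\La_L(z)$.

We recall the dimensions to be computed, in the form used in~\cite{MX}. The general theory of dimension for lattice sets is due to Barlow and Taylor~\cite{BT89,BT92}. Let $A\subseteq\Z^2$ be nonempty. Its \emph{mass dimension}, when the limit exists, and its \emph{Beurling dimension} are
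\[
\dimM A=\lim_{R\to\infty}\frac{\log\#(A\cap[-R,R]^2)}{\log R},\qquad
\dimBe A=\limsup_{R\to\infty}\sup_{w\in\R^2}\frac{\log\#(A\cap(w+[-R,R]^2))}{\log R}.
\]

Four of the dimensions are defined on dyadic annuli. Set $V_k=\Z^2\cap[-2^{k-1},2^{k-1})^2$, $S_1=V_1$, and $S_k=V_k\setminus V_{k-1}$ for $k\ge2$. A \emph{lattice cube} of side $s$ is an integer translate of $\{0,\ldots,s-1\}^2$. For a finite set $E\subset\Z^2$, let $\mH_\alpha(E)$ be the least value of $\sum s^\alpha$ over covers of $E$ by lattice cubes, where $s$ runs through their sides. Write $\nu_\alpha(A,S_k)=2^{-k\alpha}\mH_\alpha(A\cap S_k)$. The \emph{discrete Hausdorff dimension} and its \emph{lower} variant are
\[
\dimDH A=\inf\Big\{\alpha>0:\sum_k\nu_\alpha(A,S_k)<\infty\Big\},\qquad
\dimLH A=\inf\{\alpha>0:\nu_\alpha(A,S_k)\to0\}.
\]

For $r\ge1$, let $\mathcal N_r(E)$ be the least number of axis-parallel squares of side $r$ covering $E$, and $P_r(E)$ the largest number of disjoint such squares with centers in $E$. Call $r$ \emph{$\eps$-admissible} for the index $k$ if $1\le r\le2^{k(1-\eps)}$, and put
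\[
G_k^\alpha(r)=(r/2^k)^\alpha P_r(A\cap S_k).
\]
With suprema and infima taken over $\eps$-admissible $r$, the \emph{discrete packing dimension} and the \emph{lower entropy index} are
\begin{align*}
\dimDP A&=\inf\Big\{\alpha\ge0:\sup_rG_k^\alpha(r)\to0\text{ for every }\eps\in(0,1)\Big\},\\
\delta(A)&=\inf\Big\{\alpha\ge0:\inf_rG_k^\alpha(r)\to0\text{ for some }\eps\in(0,1)\Big\}.
\end{align*}
Finally, the \emph{Assouad dimension} $\dimA A$ is the infimum of the $\alpha\ge0$ for which some constant $C$ satisfies $\mathcal N_r(A\cap\mathbb B(w,R))\le C(R/r)^\alpha$ for all $w\in A$ and $1\le r<R$. Here $\mathbb B(w,R)$ is the Euclidean ball.

After a study of reverse iterated function systems in~\cite{MXa}, Miao and Xu~\cite{MX} evaluated all these dimensions for $\orb(z)$. Their answer involves the column data
\[
N_i=\#\{j:(i,j)\in\La\},\qquad \mI=\{i:N_i>0\},\qquad N_\La=\#\mI,\qquad \Nm=\max_iN_i,
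\]
and the number $\eta(u)$ given by $\eta(0)=\max\{1,N_0\}$, $\eta(-1)=\max\{1,N_{m-1}\}$, and $\eta(u)=1$ for all other $u\in\Z$.

\begin{theorem}[Miao--Xu]\label{thm:equal}
Suppose that $m=n$ and $z\in\Z^2$. Each of $\dimLH$, $\dimDH$, $\delta$, $\dimM$, $\dimDP$, $\dimBe$ and $\dimA$ takes the value $\log_m\#\La$ on $\orb(z)$.
\end{theorem}

\begin{theorem}[Miao--Xu]\label{thm:unequal}
Suppose that $m>n$ and $z=(u,v)\in\Z^2$. With $A=\orb(z)$ and $\eta=\eta(u)$,
\begin{align*}
\dimM A&=\log_m(\#\La/\eta)+\log_n\eta,\\
\dimBe A&=\log_m(\#\La/\Nm)+\log_n\Nm,\\
\delta(A)&=\min\{\log_m(\#\La/\eta),\log_mN_\La\}+\log_n\eta,\\
\dimDP A&=\max\{\log_m(\#\La/\eta),\log_mN_\La\}+\log_n\eta,\\
\dimA A&=\log_mN_\La+\log_n\Nm,\\
\dimLH A=\dimDH A&=\min_{0\le\lam\le1}\log_m\sum_{i\in\mI}(N_i/\eta)^\lam+\log_n\eta .
\end{align*}
\end{theorem}

Our contribution is a simpler proof of these two theorems. The only earlier proof we know is the one in \cite[Sections 2--7]{MX}, and we keep several of its ingredients. Our blocks are translates of the finite models of that paper, and their count in Lemma~\ref{lem:count} appears there; it is a two-scale count of the kind made in~\cite{Mackay,FY}. The measure in Section~\ref{sec:hausdorff} and the optimality condition on its parameter also occur in~\cite{MX}. Approximate squares go back to~\cite{Bedford,McMullen}. The plan of showing that every point lies in a heavy approximate square, while a typical point lies in no very heavy one, is McMullen's; see~\cite{Peres} and the account in~\cite[Section 2]{Koval}. Everything we use is proved below, apart from the strong law of large numbers.

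The simplification comes from three changes.
\begin{enumerate}
\item We give every lattice point, including those with negative coordinates, an infinite digit sequence. Changing the word length then merely shifts a fixed sequence of digit constraints. This yields one covering lemma for all windows and all word lengths (Lemma~\ref{lem:cover}). It replaces the case analyses in \cite[Lemmas 3.4--3.6 and Proposition 4.5]{MX}.
\item A divisibility argument puts a \emph{whole} block inside one dyadic annulus (Lemma~\ref{lem:annulus}), so every dimension can be computed directly from its definition. We need neither the comparison of bases, annuli and windows in \cite[Proposition 2.1]{MX}, nor the descendant estimate and limiting construction in \cite[Lemmas 3.3 and 7.1]{MX}.
\item For the Hausdorff upper bound, each point is covered at the scale where a partial sum is smallest. The lower bound uses the same measure (Lemma~\ref{lem:content}). This removes the minimax formula, the multiscale stopping lemma and the method of types used in \cite[Section 5]{MX}.
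\end{enumerate}
The case $m=n$ is carried along throughout and needs no section of its own. The further results of~\cite{MX}, such as those on other bases, invariant sets and semigroup growth, are not treated here.

Section~\ref{sec:blocks} introduces blocks and counts them, and Section~\ref{sec:local} compares the orbit with blocks. Section~\ref{sec:counts} derives the five formulae that depend only on counting. Section~\ref{sec:hausdorff} deals with the two Hausdorff dimensions.

From now on $z=(u,v)$ is fixed, $A=\orb(z)$, $\eta=\eta(u)$, and
\[
\tau=\log m/\log n,\qquad p(r)=\lfloor\log_mr\rfloor,\qquad q(r)=\lfloor\log_nr\rfloor\qquad(r\ge1).
\]
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $m,n,\La,z$ and on the exponent $\alpha$, when one is present.

\section{Preliminaries on digits and blocks}\label{sec:blocks}

For an integer $1\le t\le n$, define
\[
F_t(\lam)=\log_m\sum_{i\in\mI}(N_i/t)^\lam+\log_nt\qquad(0\le\lam\le1).
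\]
This function is nonnegative, and
\[
F_t(0)=\log_mN_\La+\log_nt,\qquad F_t(1)=\log_m(\#\La/t)+\log_nt .
\]
Put $\theta=0$ if $m>n$ and $\theta=1$ if $m=n$. Set
\[
\kappa=1-\frac{1-\theta}{\tau}\in(0,1],\qquad
\ud_t=\min\{F_t(\theta),F_t(1)\},\qquad \od_t=\max\{F_t(\theta),F_t(1)\}.
\]
When $m=n$ we have $F_t(1)=\log_m\#\La$ for every $t$. Hence Theorems~\ref{thm:equal} and~\ref{thm:unequal} together state that
\begin{equation}\label{eq:goal}
\begin{gathered}
\dimM A=F_\eta(1),\qquad \dimBe A=F_{\Nm}(1),\qquad \dimA A=F_{\Nm}(\theta),\\
\dimDP A=\od_\eta,\qquad \delta(A)=\ud_\eta,\qquad \dimLH A=\dimDH A=\min_{\theta\le\lam\le1}F_\eta(\lam).
\end{gathered}
\end{equation}
If $\#\La=1$, all these values are zero and only the upper bounds need proof. We therefore assume $\#\La\ge2$ whenever we prove a lower bound.

\subsection{Digits and cells}
The \emph{digits} of $w=(x,y)\in\Z^2$ at level $\ell\ge0$ are
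\[
i_\ell(w)=\lfloor x/m^\ell\rfloor\bmod m,\qquad j_\ell(w)=\lfloor y/n^\ell\rfloor\bmod n,\qquad d_\ell(w)=(i_\ell(w),j_\ell(w)).
\]
These are the usual $m$-adic and $n$-adic digits. They are eventually constant, they determine $w$, and altering finitely many of them produces another lattice point. The map $f_d$ moves all digits up one level and inserts $d$ at level $0$. Consequently
\begin{equation}\label{eq:product}
\La_L(z)=\{w:d_\ell(w)\in\Gamma_{\ell-L}\text{ for all }\ell\ge0\},\qquad
\Gamma_s=\begin{cases}\La,&s<0,\\ \{d_s(z)\},&s\ge0.\end{cases}
\end{equation}

For $r\ge1$, the \emph{$r$-cell} $Q_r(w)$ consists of the lattice points that share with $w$ the digits $i_\ell$ for $\ell\ge p(r)$ and the digits $j_\ell$ for $\ell\ge q(r)$. The $r$-cells tile $\Z^2$ by rectangles with sides $m^{p(r)},n^{q(r)}\in(r/m,r]$, and $Q_r(w)\subseteq Q_R(w)$ for $r\le R$. Thus an $r$-cell lies in a lattice cube of side at most $r$, and a square of side $r$ meets $O(1)$ of the $r$-cells. If $M_r(E)$ denotes the number of $r$-cells meeting $E$, then
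\[
M_1(E)=\#E,\qquad M_r(E)\asymp\mathcal N_r(E)\asymp P_r(E).
\]
In particular, translating $E$ changes $M_r(E)$ by at most a constant factor.

\subsection{Blocks and their counts}
An \emph{$R$-block of type $t$} is a set
\[
B=\{w\in Q:d_\ell(w)\in\La\text{ for }\ell<p(R),\ \ j_\ell(w)\in\mathcal B_\ell\text{ for }p(R)\le\ell<q(R)\},
\]
where $Q$ is an $R$-cell and each $\mathcal B_\ell\subseteq\{0,\ldots,n-1\}$ has $t$ elements. We call the digits $j_\ell$ with $p(R)\le\ell<q(R)$ the \emph{tail digits}.

Given $1\le r\le R$, put
\[
a=p(R)-p(r),\qquad b=q(R)-q(r),\qquad g=\max\{p(R)-q(r),0\}.
\]
An $r$-cell inside $Q$ is specified by the digits $i_\ell$ on the top $a$ levels below $p(R)$, the digits $j_\ell$ on the top $g$ of those levels, and $b-g$ tail digits. From the definitions,
\begin{equation}\label{eq:abg}
\theta a\le g\le a,\qquad m^a\asymp R/r,\qquad b=\tau a+O(1),\qquad t^b\asymp m^{a\log_nt}.
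\end{equation}

\begin{lemma}\label{lem:count}
For $1\le r\le R$, all $R$-blocks of type $t$ meet the same number $\Phi_t(r,R)$ of $r$-cells, and
\begin{equation}\label{eq:range}
(R/r)^{\ud_t}\lesssim\Phi_t(r,R)\lesssim(R/r)^{\od_t}.
\end{equation}
For $\lam\in\{\theta,1\}$, the scale $r_\lam=R^{(1-\lam)/\tau}$ satisfies $r_\lam\le R^{1-\kappa}$ and
\begin{equation}\label{eq:ends}
\Phi_t(r_\lam,R)\asymp(R/r_\lam)^{F_t(\lam)}.
\end{equation}
\end{lemma}

\begin{proof}
Counting the digit choices level by level and using \eqref{eq:abg}, we get
\[
\Phi_t(r,R)=N_\La^{a-g}(\#\La)^gt^{b-g}\asymp m^{(a-g)F_t(0)+gF_t(1)}.
\]
Since $\theta a\le g\le a$, the exponent lies between $a\ud_t$ and $a\od_t$. At $r=1$ we have $g=a$. At $r=R^{1/\tau}$ we have $q(r)=p(R)$, so $g=0$.
\end{proof}

\section{Orbit localization}\label{sec:local}

\subsection{Covering the orbit by blocks}
Call a cell \emph{central} if it meets $\{0,-1\}^2$. The four central $R$-cells cover $\Z^2\cap[-R/m,R/m]^2$.

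\begin{lemma}\label{lem:cover}
Let $1\le r\le R$ and let $Q$ be an $R$-cell. Some subset of $A\cap Q$ meets the same $r$-cells as $A\cap Q$ and is covered by $O(1+\log(R/r))$ integer translates of $R$-blocks of type $\Nm$. If $Q$ is central, the blocks can be taken of type $\eta$.
\end{lemma}

\begin{proof}
We first show that each nonempty set $E_L=\La_L(z)\cap Q$ lies in one translated block. Let $p(R)\le\ell<q(R)$. The digit $i_\ell$ is constant on $Q$. So on $E_L$ the digit $j_\ell$ takes one value if $\ell\ge L$, and at most $N_{i_\ell}\le\Nm$ values if $\ell<L$. Suppose that $Q$ is central and $\ell<L$. For $(x,y)\in E_L$, the quotient $\lfloor x/m^s\rfloor$ is the same number, $0$ or $-1$, for all $s\ge p(R)$. Taking $s=L$ shows that this number is $u$. Hence $i_\ell=u\bmod m$ and $N_{i_\ell}\le\eta$.

At a level $\ell<p(R)$, the digit $d_\ell$ lies in $\La$ if $\ell<L$, and is constant on $E_L$ otherwise. Overwriting these constant digits by a fixed element of $\La$ is a translation, and it carries $E_L$ into a block of the required type.

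It remains to select few lengths $L$. Let
\[
J=\{\ell:p(r)\le\ell<p(R)\ \text{ or }\ q(r)\le\ell<q(R)\},
\]
and call $(\Gamma_{\ell-L})_{\ell\in J}$ the \emph{pattern} of $L$. The sequence $(\Gamma_s)_{s\in\Z}$ changes value only finitely many times, say $c$ times. As $L$ increases, the pattern therefore changes at most $c\,\#J\lesssim1+\log(R/r)$ times.

Suppose that $L$ and $L'$ have the same pattern, $w\in E_L$ and $w'\in E_{L'}$. Replace $d_\ell(w')$ by $d_\ell(w)$ for each $\ell\in J$. By \eqref{eq:product}, the new point still lies in $\La_{L'}(z)$. It also lies in $Q_r(w)\subseteq Q$, because every digit defining $Q_r(w)$ either has its level in $J$ or is constant on $Q$. Thus $E_{L'}$ meets every $r$-cell that $E_L$ meets. It suffices to keep one nonempty $E_L$ for each pattern that admits one.
\end{proof}

\begin{corollary}\label{cor:upper}
For $1\le r\le R$ and $w\in\R^2$,
\begin{equation}\label{eq:moving}
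M_r\big(A\cap(w+[-R,R]^2)\big)\lesssim(1+\log(R/r))\,\Phi_{\Nm}(r,R).
\end{equation}
Moreover, $A\cap[-R/m,R/m]^2$ is covered by $O(1+\log R)$ integer translates of $R$-blocks of type $\eta$.
\end{corollary}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:cover} to the $O(1)$ $R$-cells meeting the window. For the second, apply it with $r=1$ to the central cells.
\end{proof}

\subsection{Blocks inside the orbit}
Let $w_0\in A$, $R\ge1$ and $i\in\mI$. By the description \eqref{eq:product} with $w_0$ in place of $z$, the two subsets
\begin{equation}\label{eq:blocks}
\La_{p(R)}(w_0),\qquad \{w\in\La_{q(R)}(w_0):i_\ell(w)=i\text{ for }p(R)\le\ell<q(R)\}
\end{equation}
of $A$ are $R$-blocks, of types $1$ and $N_i$ respectively. In particular, $A$ contains an $R$-block of type $\Nm$ for every $R$. For type $\eta$ we also control the position.

\begin{lemma}\label{lem:annulus}
Let $\#\La\ge2$. There is a constant $C$ such that, for every $\rho\ge C$, some $A\cap S_k$ contains an $R$-block of type $\eta$ with $\rho/C\le R\le2^k\le\rho$.
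\end{lemma}

\begin{proof}
Write $x^*=\max\{x,-1-x\}$ and $\|(x,y)\|=\max\{x^*,y^*\}$. Then
\[
S_k=\{w:2^{k-2}\le\|w\|<2^{k-1}\}\qquad(k\ge2).
\]
Since $\lfloor x/s\rfloor^*=\lfloor x^*/s\rfloor$ for positive integers $s$, every $(x,y)\in\La_\ell(x_0,y_0)$ satisfies
\begin{equation}\label{eq:star}
x_0^*m^\ell\le x^*<(x_0^*+1)m^\ell,\qquad y_0^*n^\ell\le y^*<(y_0^*+1)n^\ell.
\end{equation}
We first find $\beta\in\{m,n\}$ and an integer $h\ge\beta$ such that, for every $\ell\ge1$, the set $A$ contains a $\beta^\ell$-block of type $\eta$ on which
\begin{equation}\label{eq:shell}
h\beta^\ell\le\|w\|<(h+1)\beta^\ell .
\end{equation}

Suppose that $\eta\ge2$. Then $u\in\{0,-1\}$, and the $\eta$ maps from the column $i=u\bmod m$ preserve the line $x=u$. Their compositions of length $L$ give $\eta^L$ points of $A$ on this line, so there is $w_0=(u,y_0)\in A$ with $h:=y_0^*\ge n$. Take $\beta=n$ and the second block in \eqref{eq:blocks}, with $R=n^\ell$. On this block $x^*<m^{p(R)}\le n^\ell$, so \eqref{eq:shell} follows from the bound on $y^*$ in \eqref{eq:star}.

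Suppose that $\eta=1$. Some point of $\La_1(z)$ has $x^*\ge1$. This is clear if $u^*\ge1$. If $u^*=0$, the column $u\bmod m$ contains at most one element of $\La$, and we apply a map from another column. After $L$ further maps we have $x^*\ge m^L$ and $y^*=O(n^L)$. For large $L$ this gives $w_0=(x_0,y_0)\in A$ with $h:=\|w_0\|\ge m$, and with $h=x_0^*$ in the case $m>n$. Take $\beta=m$ and the block $\La_\ell(w_0)$. Again \eqref{eq:star} gives \eqref{eq:shell}.

Now let $I_\ell$ be the open interval $(h\beta^\ell,(h+1)\beta^\ell)$. We claim that $I_\ell$ and $I_{\ell+1}$ cannot both contain a power of $2$. Suppose that $\xi\in I_\ell$ and $\xi'\in I_{\ell+1}$ are powers of $2$. Then $\xi'>\xi$, so $\xi'$ and $\beta\xi$ are both multiples of $\xi$ in $I_{\ell+1}$. This interval has length $\beta^{\ell+1}\le h\beta^\ell<\xi$, which forces $\xi'=\beta\xi$. Hence $\beta$ is a power of $2$, and $\xi/\beta^\ell$ is a power of $2$ strictly between the positive integers $h$ and $h+1$. This is impossible.

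If $I_\ell$ contains no power of $2$, then by \eqref{eq:shell} the block with $R=\beta^\ell$ lies in the annulus $S_k$ determined by $2^{k-2}\le hR<2^{k-1}$. In particular $R\le2^k\le4hR$. By the claim, this happens for at least one of any two consecutive values of $\ell$. Applying this to the two largest $\ell$ with $4h\beta^\ell\le\rho$ proves the lemma with $C=4h\beta^2$.
\end{proof}

\section{Dimension formulae from block counts}\label{sec:counts}

\begin{proposition}\label{prop:windows}
We have $\dimM A=F_\eta(1)$, $\dimBe A=F_{\Nm}(1)$ and $\dimA A=F_{\Nm}(\theta)$.
\end{proposition}

\begin{proof}
By \eqref{eq:ends}, an $R$-block of type $t$ has $\asymp R^{F_t(1)}$ points. For large $\rho$, Lemma~\ref{lem:annulus} and Corollary~\ref{cor:upper} with $R=m\rho$ give
\[
\rho^{F_\eta(1)}\lesssim\#(A\cap[-\rho,\rho]^2)\lesssim\rho^{F_\eta(1)}\log\rho .
\]
For large $R$, the blocks of type $\Nm$ in \eqref{eq:blocks} and the case $r=1$ of \eqref{eq:moving} give
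\[
R^{F_{\Nm}(1)}\lesssim\sup_w\#\big(A\cap(w+[-R,R]^2)\big)\lesssim R^{F_{\Nm}(1)}\log R .
\]
This proves the first two formulae.

The function $F_{\Nm}$ is nonincreasing, so $\od_{\Nm}=F_{\Nm}(\theta)$. Thus \eqref{eq:moving} and \eqref{eq:range} give $\dimA A\le F_{\Nm}(\theta)$. Conversely, an $R$-block of type $\Nm$ in $A$ lies in $\mathbb B(w,2R)$ for each of its points $w$. By \eqref{eq:ends}, its covering number at scale $r_\theta$ is $\asymp(R/r_\theta)^{F_{\Nm}(\theta)}$. Since $R/r_\theta\ge R^\kappa\to\infty$, the reverse inequality follows.
\end{proof}

\begin{proposition}\label{prop:entropy}
We have $\dimDP A=\od_\eta$ and $\delta(A)=\ud_\eta$.
\end{proposition}

\begin{proof}
Fix $\alpha\ge0$. Corollary~\ref{cor:upper} and Lemma~\ref{lem:annulus} give, simultaneously for all $1\le r\le R$,
\begin{align}
G_k^\alpha(r)&\lesssim k\,(r/R)^\alpha\Phi_\eta(r,R)&&\text{for every $k$, with }R=m2^k,\label{eq:Gup}\\
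G_k^\alpha(r)&\gtrsim(r/R)^\alpha\Phi_\eta(r,R)&&\text{for infinitely many $k$, with some }R\asymp2^k.\label{eq:Glow}
\end{align}
In both cases, once $k$ is large, every $\eps$-admissible $r$ is at most $R$, and the scales $r_\theta,r_1\le R^{1-\kappa}$ are $(\kappa/2)$-admissible.

If $\alpha>\od_\eta$, then \eqref{eq:Gup} and \eqref{eq:range} give $\sup_rG_k^\alpha(r)\lesssim k2^{-k\eps(\alpha-\od_\eta)}\to0$ for every $\eps$. If $\alpha<\od_\eta$, choose $\lam\in\{\theta,1\}$ with $F_\eta(\lam)=\od_\eta$. By \eqref{eq:Glow} and \eqref{eq:ends}, $G_k^\alpha(r_\lam)\gtrsim1$ for infinitely many $k$, so the supremum does not tend to zero for $\eps=\kappa/2$. Hence $\dimDP A=\od_\eta$.

If $\alpha>\ud_\eta$, choose $\lam\in\{\theta,1\}$ with $F_\eta(\lam)=\ud_\eta$. By \eqref{eq:Gup} and \eqref{eq:ends}, $G_k^\alpha(r_\lam)\lesssim k2^{-k\kappa(\alpha-\ud_\eta)}\to0$, so the infimum tends to zero for $\eps=\kappa/2$. If $\alpha<\ud_\eta$, then \eqref{eq:Glow} and \eqref{eq:range} give $\inf_rG_k^\alpha(r)\gtrsim1$ for infinitely many $k$, whatever the value of $\eps$. Hence $\delta(A)=\ud_\eta$.
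\end{proof}

\section{Discrete Hausdorff dimensions via partial sums}\label{sec:hausdorff}

\subsection{A measure on a block}
Let $\Delta$ be the minimum of $F_\eta$ on $[\theta,1]$, and fix a point $\lam$ at which it is attained. Put
\[
Z=\sum_{i\in\mI}(N_i/\eta)^\lam,\qquad \sigma_i=\frac{(N_i/\eta)^\lam}{Z},\qquad \chi=\sum_{i\in\mI}\sigma_i\log_m(N_i/\eta).
\]
Then $\Delta=\log_mZ+\log_n\eta$ and $\chi=F_\eta'(\lam)$. Minimality of $\lam$ gives
\begin{equation}\label{eq:optimal}
\chi\cdot(\lam-s)\le0\qquad\text{for all }s\in[\theta,1].
\end{equation}

Let $B$ be an $R$-block of type $\eta$, and write $p=p(R)$. Define a probability measure $\mu$ on $B$ by choosing the digits independently from level to level. For $\ell<p$, the digit $d_\ell$ equals $(i,j)\in\La$ with probability $\sigma_i/N_i$. Each tail digit is uniform in its alphabet. For $w\in B$, set
\[
T_s(w)=\sum_{\ell=p-s}^{p-1}\log_m\big(N_{i_\ell(w)}/\eta\big)\qquad(0\le s\le p),
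\]
so that $T_0=0$. For $1\le r\le R$, with $a,b,g$ as in \eqref{eq:abg},
\begin{equation}\label{eq:mass}
\begin{aligned}
\mu(Q_r(w))&=\eta^{-(b-g)}\prod_{\ell=p-a}^{p-1}\sigma_{i_\ell(w)}\prod_{\ell=p-g}^{p-1}N_{i_\ell(w)}^{-1}\\
&=Z^{-a}\eta^{-b}\,m^{\lam T_a(w)-T_g(w)}\asymp(r/R)^\Delta\,m^{\lam T_a(w)-T_g(w)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:content}
The following estimates hold uniformly over $R\ge1$ and $R$-blocks $B$ of type $\eta$.
\begin{enumerate}
\item[(i)] If $\alpha>\Delta$, then $R^{-\alpha}\mH_\alpha(B)\lesssim R^{-\kappa(\alpha-\Delta)}$.
\item[(ii)] If $0<\alpha<\Delta$, then $R^{-\alpha}\mH_\alpha(B)\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $w\in B$ we find a scale $r\in\{1,n,n^2,\ldots\}$ with $r\le R^{1-\kappa}$ and $T_g(w)\le\lam T_a(w)$. If $m=n$, take $r=1$, since $\lam=1$ and $g=a$. If $m>n$, choose $s\in\{0,\ldots,p\}$ that minimizes $T_s(w)$, and take $r=n^{p-s}\le R^{1/\tau}=R^{1-\kappa}$. Then $g=s$, so
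\[
T_g(w)\le\lam T_a(w)+(1-\lam)T_0(w)=\lam T_a(w).
\]
By \eqref{eq:mass}, the chosen cell satisfies $\mu(Q_r(w))\gtrsim(r/R)^\Delta$. The $r$-cells are disjoint, so only $O((R/r)^\Delta)$ of them are chosen for each $r$. The chosen cells cover $B$, and therefore
\[
R^{-\alpha}\mH_\alpha(B)\lesssim\sum_{\substack{r\in\{1,n,n^2,\ldots\}\\ r\le R^{1-\kappa}}}(r/R)^{\alpha-\Delta}\lesssim R^{-\kappa(\alpha-\Delta)}.
\]

(ii) Put $\gamma=(\Delta-\alpha)/2$. Under $\mu$, the sums $T_0,\ldots,T_p$ are the initial positions of a random walk with bounded i.i.d.\ steps of mean $\chi$. The step distribution does not depend on $B$ or $R$. For the infinite walk, the strong law of large numbers shows that $\sup_s(|T_s-\chi s|-\gamma s)$ is almost surely finite. Hence there is $K$, independent of $B$ and $R$, such that
\[
B'=\{w\in B:|T_s(w)-\chi s|\le\gamma s+K\text{ for }0\le s\le p\}
\]
has $\mu(B')\ge1/2$.

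Let $w\in B'$ and $1\le r\le R$. Since $\theta a\le g\le a$, condition \eqref{eq:optimal} gives $\chi\cdot(\lam a-g)\le0$. Thus $\lam T_a(w)-T_g(w)\le2\gamma a+2K$, and \eqref{eq:mass} yields
\[
\mu(Q_r(w))\lesssim(r/R)^{\Delta-2\gamma}=(r/R)^\alpha .
\]
A lattice cube $U$ of side $r\le R$ meets $O(1)$ of the $r$-cells, so $\mu(B'\cap U)\lesssim(r/R)^\alpha$. The same bound is trivial for $r>R$. Summing over an optimal cover of $B$ gives $1/2\le\mu(B')\lesssim R^{-\alpha}\mH_\alpha(B)$.
\end{proof}

\subsection{Passage to the orbit}

\begin{proposition}\label{prop:hausdorff}
We have $\dimLH A=\dimDH A=\Delta$.
\end{proposition}

\begin{proof}
The quantity $\mH_\alpha$ is monotone, subadditive and invariant under integer translations. If $\alpha>\Delta$, Corollary~\ref{cor:upper} with $R=m2^k$ and Lemma~\ref{lem:content}(i) give
\[
\nu_\alpha(A,S_k)\lesssim k2^{-k\kappa(\alpha-\Delta)},
\]
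which is summable. If $0<\alpha<\Delta$, Lemmas~\ref{lem:annulus} and~\ref{lem:content}(ii) give $\nu_\alpha(A,S_k)\gtrsim1$ for infinitely many $k$. Hence $\Delta\le\dimLH A\le\dimDH A\le\Delta$.
\end{proof}

Propositions~\ref{prop:windows}, \ref{prop:entropy} and~\ref{prop:hausdorff} establish \eqref{eq:goal}, and with it Theorems~\ref{thm:equal} and~\ref{thm:unequal}.

\end{document}
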